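\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of Neaime's Theorem on\\ Interval Garside Structures for $B(e,e,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neaime proved that the balanced elements of maximal length in $G(e,e,n)$ define interval Garside groups $B^{(k)}(e,e,n)$, and that $B^{(k)}(e,e,n)$ is isomorphic to the complex braid group $B(e,e,n)$ exactly when $k$ and $e$ are coprime. We give a short proof of this theorem. The Cayley graph of $G(e,e,n)$ embeds isometrically in a product of complete bipartite graphs, one for each pair of rows, so length and divisibility can be read one coordinate at a time. The groups are then told apart by a lifting problem. Neither a normal form nor a homology computation is needed.
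\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Fix integers $e,n\geq 2$. Let $\mu_e$ be the group of $e$-th roots of unity, with generator $\zeta=\exp(2\pi\sqrt{-1}/e)$.

\begin{definition}
The group $G=G(e,e,n)$ consists of the monomial $n\times n$ matrices whose nonzero entries belong to $\mu_e$ and multiply to $1$.
\end{definition}

These groups occur in the Shephard--Todd list of complex reflection groups \cite{ST}. Following Brou\'e, Malle and Rouquier \cite{BMR}, remove the reflecting hyperplanes from $\mathbb{C}^n$ and divide by $G$. The fundamental group of the resulting space is the complex braid group $B(e,e,n)$.

Bessis and Corran \cite{BC} found a Garside structure on $B(e,e,n)$, and Corran and Picantin \cite{CP} found a second one. Neaime \cite{N} showed that the second comes from an interval in $G$ and belongs to a family of such structures. To state his theorem, measure length in $G$ with the Corran--Picantin generators (Section~\ref{sec:pres}) and put
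\[
\lambda=\diag(\zeta^{1-n},\zeta,\dots,\zeta).
\]

\begin{theorem}[Neaime]\label{thm:main}
The balanced elements of maximal length in $G$ are the $\lambda^k$ with $1\leq k\leq e-1$. For each such $k$, the following hold.
\begin{enumerate}
\item The divisors of $\lambda^k$ form a lattice for left divisibility and for right divisibility, and $M([1,\lambda^k])$ is a Garside monoid.
\item This monoid has the presentation of Definition~\ref{def:Bk}.
\item Its group of fractions $B^{(k)}(e,e,n)$ is isomorphic to $B(e,e,n)$ if and only if $\gcd(k,e)=1$.
\end{enumerate}
\end{theorem}

The proof in \cite{N} builds a normal form by an algorithm and shows by cases that it is geodesic. The resulting descent rules are then followed through further cases to find divisors and least common multiples. For the last assertion, the second homology group is computed with the Dehornoy--Lafont complex \cite{DL} and compared with results of Callegaro and Marin \cite{CM}. The lattice argument is adapted to affine type in \cite{N2}, and the normal form and descent rules underlie the recent work of Pan and Wang \cite{PW} on full commutativity.

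We replace these computations by two arguments. In Section~\ref{sec:length} we record, for each pair of rows of a matrix, only the nonzero entry lying further right, together with its row. These coordinates define a distance on $G$ that is visibly left invariant, and a few lines identify it with the word metric. Divisibility becomes a product order. The balanced elements (Section~\ref{sec:balanced}), the lattice property (Section~\ref{sec:lattice}) and the presentation (Section~\ref{sec:iso}) follow quickly. In Section~\ref{sec:new} we show that, for $n\geq3$, homomorphisms from $B(e,e,n)$ lift through central extensions by $\Z$. When $\gcd(k,e)>1$, we write down a homomorphism from $B^{(k)}(e,e,n)$ that does not lift.

Our coordinates are modelled on inversion sets in Coxeter groups \cite{BB}. Length formulas for $G$ with a different generating set were given by Shi \cite{Shi}. The descriptions of the divisors and of the least common multiples of generators are Neaime's, and we reprove them. We also keep his test for unbalanced elements, his use of an anti-automorphism, his argument for the presentation and his relabelling in the coprime case. The passage from generators to the whole lattice uses a lemma of Bj\"orner, Edelman and Ziegler \cite{BEZ}, which plays the role of an induction in \cite{N}.

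No result of \cite{N} is assumed. Apart from a classical property of the half twist, we quote only Theorems~\ref{thm:michel} and~\ref{thm:CP}, both of which are also quoted in \cite{N}. The additional results of \cite{N} on amalgams, centres and the exact value of $H_2$ are not needed and are not reproved.

\subsection{Garside monoids}

We use the standard terminology of \cite{DDGKM}.

\begin{definition}
A \emph{Garside monoid} is a cancellative monoid $M$ with a distinguished element $\Delta$, subject to three conditions. There is a superadditive function $M\to\mathbb{N}$ vanishing only at $1$. Left and right gcds and lcms exist. The left divisors of $\Delta$, called \emph{simples}, are also its right divisors and form a finite generating set.
\end{definition}

Such a monoid embeds in its group of fractions, called a \emph{Garside group}. A presentation of the monoid is also a presentation of this group.

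\subsection{Interval monoids}

Consider a finite group with a generating set and the corresponding word length $\ell$. When $w=uv$ and $\ell(w)=\ell(u)+\ell(v)$, we write $u\preceq w$ and $v\preceq_r w$, and call $u$ a left divisor and $v$ a right divisor of $w$. Both relations are partial orders. Let $[1,g]$ be the set of left divisors of $g$. The element $g$ is \emph{balanced} if $[1,g]$ is also the set of its right divisors.

\begin{definition}
For balanced $g$, the monoid $M([1,g])$ has one generator $\underline{w}$ for each $w\in[1,g]$. Its relations are $\underline{1}=1$, and $\underline{u}\,\underline{v}=\underline{uv}$ whenever $u,v,uv\in[1,g]$ and $\ell(uv)=\ell(u)+\ell(v)$.
\end{definition}

\begin{theorem}[Michel; see {\cite[Th\'eor\`eme 5.4]{Digne}}]\label{thm:michel}
Suppose that $g$ is balanced and that $[1,g]$ is a lattice for each of $\preceq$ and $\preceq_r$. Then $M([1,g])$ is a Garside monoid with $\Delta=\underline{g}$, and its simples are the $\underline{w}$ with $w\in[1,g]$.
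\end{theorem}

\section{Generators and presentations}\label{sec:pres}

For $i\in\Z/e\Z$ put
\[
t_i=\begin{pmatrix}0&\zeta^{-i}\\ \zeta^{i}&0\end{pmatrix}\oplus I_{n-2},
\]
and for $3\leq j\leq n$ let $s_j$ be the permutation matrix exchanging $j-1$ and $j$. These involutions form the set $X$ of Corran--Picantin generators. From now on $\ell$ denotes length over $X$. We call $s_3$ \emph{adjacent} to each $t_i$, and $s_j$ adjacent to $s_{j+1}$. This relation makes $X$ a tree when $n\geq 3$.

\begin{definition}\label{def:Bk}
For $1\leq k\leq e-1$, let $B^{\oplus k}(e,e,n)$ be the monoid with generators $\tilde x$, for $x\in X$, and relations
\begin{enumerate}
\item[(R1)] $\tilde x\tilde y\tilde x=\tilde y\tilde x\tilde y$ if $x$ and $y$ are adjacent;
\item[(R2)] $\tilde x\tilde y=\tilde y\tilde x$ if $x$ and $y$ are distinct, not adjacent, and not both among the $t_i$;
\item[(R3)] $\tilde t_i\tilde t_{i-k}=\tilde t_j\tilde t_{j-k}$ for $i\neq j$ in $\Z/e\Z$.
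\end{enumerate}
Let $B^{(k)}(e,e,n)$ be the group with the same presentation.
\end{definition}

\begin{theorem}[\cite{CP}, from the presentation in \cite{BMR}]\label{thm:CP}
The groups $B(e,e,n)$ and $B^{(1)}(e,e,n)$ are isomorphic.
\end{theorem}

We use only this group presentation from \cite{CP}, and not the Garside structure obtained there.

\section{The word metric of $G(e,e,n)$}\label{sec:length}

\subsection{An isometric embedding}

For $w\in G$, let $a_i(w)$ be the nonzero entry in row $i$ and let $c_i(w)$ be its column. For $i<j$, let $K_{ij}$ be the complete bipartite graph with parts $\{i\}\times\mu_e$ and $\{j\}\times\mu_e$. Two distinct vertices are at distance $1$ if their first components differ, and at distance $2$ otherwise.

\begin{definition}
The \emph{$(i,j)$-coordinate} of $w$ is the vertex
\[
\pi_{ij}(w)=(r,a_r(w))\in K_{ij},
\]
where $r\in\{i,j\}$ is the row for which $c_r(w)$ is larger. For $u,w\in G$, set
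\[
d(u,w)=\sum_{i<j}\dist\bigl(\pi_{ij}(u),\pi_{ij}(w)\bigr).
\]
\end{definition}

We call the vertex $\pi_{ij}(1)=(j,1)$ \emph{trivial}. If $w$ is block diagonal and its nonzero entries outside the first block equal $1$, then $\pi_{ij}(w)$ is trivial whenever $i$ and $j$ lie in different blocks. In particular, each generator has exactly one nontrivial coordinate:
\begin{equation}\label{eq:gens}
\pi_{12}(t_m)=(1,\zeta^{-m}),\qquad \pi_{j-1,j}(s_j)=(j-1,1).
\end{equation}

\begin{theorem}\label{thm:metric}
The set $X$ generates $G$, and $\ell(u^{-1}w)=d(u,w)$ for all $u,w\in G$.
\end{theorem}

\begin{proof}
Left multiplication by $g\in G$ permutes and rescales the rows of $u$ and $w$ in the same way, so it only permutes the terms of $d(u,w)$. Thus $d$ is left invariant, and we may take $u=1$. By \eqref{eq:gens}, $d(1,x)=1$ for $x\in X$. The triangle inequality then shows that any word for $w$ has at least $d(1,w)$ letters.

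For the converse it suffices, by induction, to find for each $w\neq1$ a generator $x$ with $d(x,w)=d(1,w)-1$, because $d(x,w)=d(1,x^{-1}w)$. If every $\pi_{j-1,j}(w)$ were trivial, $w$ would be diagonal with $a_2(w)=\dots=a_n(w)=1$, and so $w=1$. Let $j$ be least such that $\pi_{j-1,j}(w)$ is nontrivial.

If $j=2$, the vertices $\pi_{12}(t_m)$ are all the neighbours of the trivial vertex. One of them is a step closer to $\pi_{12}(w)$, and we take the corresponding $x=t_m$.

If $j\geq3$, minimality gives $a_{j-1}(w)=1$. Hence $\pi_{j-1,j}(w)$ is either $(j-1,1)$ or $(j,a)$ with $a\neq1$. In both cases $(j-1,1)$ is a step closer to it than $(j,1)$ is, and we take $x=s_j$.
\end{proof}

Define the \emph{height} of a vertex of $K_{ij}$ to be its distance from the trivial vertex. So the vertices $(i,a)$ have height $1$, and the vertices $(j,a)$ with $a\neq1$ have height $2$. Theorem~\ref{thm:metric} says that $\ell(w)$ is the sum of the heights of the coordinates of $w$.

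Order $K_{ij}$ by declaring $p\leq p'$ if $p=p'$ or if $p$ has smaller height than $p'$. Equivalently, $p$ lies on a geodesic from the trivial vertex to $p'$.

\begin{cor}\label{cor:order}
We have $u\preceq w$ if and only if $\pi_{ij}(u)\leq\pi_{ij}(w)$ for all $i<j$.
\end{cor}

\begin{proof}
The relation $u\preceq w$ means $d(1,u)+d(u,w)=d(1,w)$. This holds exactly when the triangle inequality is an equality in every $K_{ij}$.
\end{proof}

\begin{example}
For $e=n=3$, the matrix
\[
w=\begin{pmatrix}0&\zeta&0\\0&0&\zeta^2\\1&0&0\end{pmatrix}
\]
has coordinates $\pi_{12}(w)=(2,\zeta^2)$, $\pi_{13}(w)=(1,\zeta)$ and $\pi_{23}(w)=(2,\zeta^2)$, of heights $2$, $1$ and $1$. So $\ell(w)=4$, and $t_2t_0s_3t_0$ is a reduced word for $w$. Every coordinate of $\lambda^k$ has the form $\pi_{ij}(\lambda^k)=(j,\zeta^k)$, so $w$ divides $\lambda^2$ but not $\lambda$.
\end{example}

\subsection{Longest elements}

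\begin{cor}\label{cor:max}
The maximal length in $G$ is $n(n-1)$. It is attained precisely by the diagonal matrices $\diag(g_1,\dots,g_n)\in G$ with $g_2,\dots,g_n\neq1$.
\end{cor}

\begin{proof}
There are $n(n-1)/2$ coordinates. They all have height $2$ exactly when $c_1(w)<\dots<c_n(w)$ and $a_j(w)\neq1$ for all $j\geq2$.
\end{proof}

\section{Balanced longest elements}\label{sec:balanced}

Call a nonzero entry of a matrix \emph{shaded} if some nonzero entry lies strictly above it and strictly to its left. (The other nonzero entries are the bullets of \cite{N}.)

\begin{proposition}\label{prop:div}
Let $g=\diag(g_1,\dots,g_n)$ have maximal length. Then $w\preceq g$ if and only if $a_j(w)\in\{1,g_j\}$ for every row $j$ whose nonzero entry is shaded.
\end{proposition}

\begin{proof}
We have $\pi_{ij}(g)=(j,g_j)$, of height $2$. The inequality $\pi_{ij}(w)\leq(j,g_j)$ is automatic if $c_i(w)>c_j(w)$, and it means $a_j(w)\in\{1,g_j\}$ if $c_i(w)<c_j(w)$. Apply Corollary~\ref{cor:order}.
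\end{proof}

Transposition reverses products, fixes each $s_j$ and sends $t_i$ to $t_{-i}$. It therefore preserves length, and
\begin{equation}\label{eq:transpose}
u\preceq w\iff u^{\mathsf T}\preceq_r w^{\mathsf T}.
\end{equation}
In particular, the right divisors of a diagonal matrix are the transposes of its left divisors.

\begin{theorem}\label{thm:balanced}
An element of maximal length is balanced if and only if it equals $\lambda^k$ for some $1\leq k\leq e-1$.
\end{theorem}

\begin{proof}
The left divisors of $\lambda^k$ are the elements whose shaded entries all lie in $\{1,\zeta^k\}$. This condition is invariant under transposition, so $\lambda^k$ is balanced.

Any other element $g$ of maximal length is diagonal with $g_i\neq g_j$ for some $2\leq i<j$. Let $\tau$ be the permutation matrix exchanging $i$ and $j$. Each row $r$ of $g\tau$ has entry $g_r$, so $g\tau\preceq g$, and \eqref{eq:transpose} gives $\tau g\preceq_r g$. However, row $i$ of $\tau g$ has the entry $g_j\notin\{1,g_i\}$, which is shaded by the entry in position $(1,1)$. So $\tau g$ is not a left divisor of $g$.
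\end{proof}

\section{The Garside structures}\label{sec:lattice}

Fix $1\leq k\leq e-1$ and put $D=[1,\lambda^k]$. Since $\lambda^k$ is balanced, $D$ contains all left and right divisors of its elements. It contains $X$ by Corollary~\ref{cor:order}.

\subsection{Joins of generators}

For distinct $x,y\in X$, define an element of $G$ by
\[
\Delta_{xy}=\begin{cases}
t_kt_0&\text{if $x$ and $y$ are both among the $t_i$},\\
xyx&\text{if $x$ and $y$ are adjacent},\\
xy&\text{otherwise}.
\end{cases}
\]

\begin{proposition}\label{prop:atoms}
The element $\Delta_{xy}$ is the join of $x$ and $y$ in $(D,\preceq)$. Both sides of the relation of Definition~\ref{def:Bk} that begin with $\tilde x$ and $\tilde y$ are, with the tildes removed, reduced words for $\Delta_{xy}$.
\end{proposition}

\begin{proof}
In each case we list the nontrivial coordinates of $\Delta_{xy}$. The list gives its length and shows that $x,y\preceq\Delta_{xy}\preceq\lambda^k$. We then take $w\in D$ with $x,y\preceq w$ and check $\Delta_{xy}\preceq w$ by Corollary~\ref{cor:order}.

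\emph{Both are among the $t_i$.} For every $i$ we have $t_it_{i-k}=\diag(\zeta^{-k},\zeta^k,1,\dots,1)$, whose only nontrivial coordinate is $\pi_{12}=(2,\zeta^k)$. The vertex $\pi_{12}(w)$ lies above two distinct vertices of height $1$, so it has height $2$. It is at most $\pi_{12}(\lambda^k)=(2,\zeta^k)$, hence equal to it.

\emph{The pair is as in \textup{(R2)}.} Then $x$ and $y$ occupy disjoint blocks. The nontrivial coordinates of $xy=yx$ are that of $x$ and that of $y$, so $xy\preceq w$.

\emph{The pair is adjacent.} There are consecutive indices $h<i<j$ such that, after exchanging $x$ and $y$ if necessary, $\pi_{hi}(x)=(h,a)$ and $\pi_{ij}(y)=(i,1)$. Here $a=1$ unless $h=1$. The matrix $xyx=yxy$ differs from the identity only in the block
\[
\begin{pmatrix}0&0&a\\0&1&0\\a^{-1}&0&0\end{pmatrix}
\]
on rows $h,i,j$. Its nontrivial coordinates are that of $x$, that of $y$, and $\pi_{hj}=(h,a)$. So we must show that
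\[
(h,a)\leq\pi_{hi}(w)\ \text{ and }\ (i,1)\leq\pi_{ij}(w)\quad\Longrightarrow\quad(h,a)\leq\pi_{hj}(w).
\]
Let $r\in\{h,i,j\}$ maximize $c_r(w)$. If $r=h$, the first inequality gives $a_h(w)=a$, so $\pi_{hj}(w)=(h,a)$. If $r=j$, the second gives $a_j(w)\neq1$, so $\pi_{hj}(w)$ has height $2$. The case $r=i$ cannot occur, since the first would give $a_i(w)\neq1$ and the second $a_i(w)=1$.
\end{proof}

\subsection{The lattice property}

\begin{lemma}[\cite{BEZ}]\label{lem:BEZ}
Let $P$ be a finite poset with a least and a greatest element. If any two elements covering a common element have a join, then $P$ is a lattice.
\end{lemma}

\begin{proof}
We show by descending induction on $z$ that any $u,v\geq z$ have a join. We may assume $u,v\neq z$. Choose $u'\leq u$ and $v'\leq v$ covering $z$, and put $m=u'\vee v'$. By induction $u\vee m$ exists, since $u,m\geq u'$. Likewise $(u\vee m)\vee v$ exists, since both terms are above $v'$. Every upper bound of $u$ and $v$ is above $m$, so this last element is $u\vee v$.

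Taking $z$ least, we obtain all joins. The meet of two elements is the join of their common lower bounds.
\end{proof}

\begin{theorem}\label{thm:garside}
The posets $(D,\preceq)$ and $(D,\preceq_r)$ are lattices. Hence $M([1,\lambda^k])$ is a Garside monoid with Garside element $\underline{\lambda^k}$ and simples $\underline{w}$, $w\in D$.
\end{theorem}

\begin{proof}
Let $z\in D$ and $z'=z^{-1}\lambda^k$. As a right divisor of $\lambda^k$, the element $z'$ lies in $D$. By left invariance of the word metric, $f\mapsto zf$ is a poset isomorphism from $[1,z']$ onto $\{w: z\preceq w\preceq\lambda^k\}$. Two distinct elements covering $z$ are therefore of the form $zx$ and $zy$, with generators $x,y\preceq z'$. By Proposition~\ref{prop:atoms}, $\Delta_{xy}$ lies in $[1,z']$ and is the join of $x$ and $y$ there. So $z\Delta_{xy}$ is the join of $zx$ and $zy$ in $D$.

By Lemma~\ref{lem:BEZ}, $(D,\preceq)$ is a lattice. By \eqref{eq:transpose}, it is isomorphic to $(D,\preceq_r)$. Theorem~\ref{thm:michel} now applies.
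\end{proof}

\section{Comparison with $B(e,e,n)$}\label{sec:iso}

\subsection{A presentation of the interval monoid}

The proof below is the usual argument for Matsumoto's theorem, as in \cite{N}.

\begin{proposition}\label{prop:pres}
The map $\tilde x\mapsto\underline{x}$ defines an isomorphism $B^{\oplus k}(e,e,n)\to M([1,\lambda^k])$. Consequently $B^{(k)}(e,e,n)$ is the group of fractions of $M([1,\lambda^k])$.
\end{proposition}

\begin{proof}
Write $\equiv$ for the congruence on words over $X$ generated by (R1)--(R3). We first show by induction on $\ell(w)$ that any two reduced words $x\mathbf{u}$ and $y\mathbf{v}$ for $w\in D$ are congruent. The induction hypothesis applies to $x^{-1}w$ and $y^{-1}w$, which lie in $D$. This settles the case $x=y$.

If $x\neq y$, let $x\mathbf{p}\equiv y\mathbf{q}$ be the defining relation for this pair. By Proposition~\ref{prop:atoms}, $\Delta_{xy}\preceq w$, so there is a word $\mathbf{r}$ such that $x\mathbf{p}\mathbf{r}$ and $y\mathbf{q}\mathbf{r}$ are reduced words for $w$. Then
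\[
x\mathbf{u}\equiv x\mathbf{p}\mathbf{r}\equiv y\mathbf{q}\mathbf{r}\equiv y\mathbf{v}.
\]

Sending $\underline{w}$ to the class of a reduced word for $w$ therefore defines a homomorphism $M([1,\lambda^k])\to B^{\oplus k}(e,e,n)$. Conversely, if $x_1\cdots x_r$ is a reduced word for $w\in D$, then $\underline{x_1}\cdots\underline{x_r}=\underline{w}$. By Proposition~\ref{prop:atoms}, the map $\tilde x\mapsto\underline{x}$ thus respects (R1)--(R3). The two homomorphisms are mutually inverse on generators.
\end{proof}

\subsection{The coprime case}

\begin{proposition}\label{prop:coprime}
If $\gcd(k,e)=1$, then $B^{(k)}(e,e,n)\cong B(e,e,n)$.
\end{proposition}

\begin{proof}
The bijection $\tilde t_i\mapsto\tilde t_{ik}$, $\tilde s_j\mapsto\tilde s_j$ carries the presentation of $B^{(1)}(e,e,n)$ onto that of $B^{(k)}(e,e,n)$. Apply Theorem~\ref{thm:CP}.
\end{proof}

\section{The other Garside groups}\label{sec:new}

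\begin{definition}
A group $\Gamma$ has the \emph{lifting property} if, for every group $E$ and every infinite cyclic central subgroup $Z$ of $E$, each homomorphism $\Gamma\to E/Z$ lifts to a homomorphism $\Gamma\to E$.
\end{definition}

This property is clearly invariant under isomorphism. It amounts to $H^2(\Gamma,\Z)=0$, so the next two propositions could also be deduced from the homology computations of \cite{CM} and \cite{N}. We prove them directly from the presentations.

\begin{proposition}\label{prop:lift}
For $n\geq3$, the group $B(e,e,n)$ has the lifting property.
\end{proposition}

\begin{proof}
Let $\varphi:B^{(1)}(e,e,n)\to E/Z$ be a homomorphism. Choose lifts $T_i,S_j\in E$ of $\varphi(\tilde t_i),\varphi(\tilde s_j)$. They satisfy the defining relations up to factors in $Z$, and we must remove these factors.

(R1). If $ABA=zBAB$ with $z\in Z$, then replacing $B$ by $zB$ makes the relation exact. Since $X$ is a tree, we can make all relations (R1) exact by working outwards from $s_3$.

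(R2). The two generators concerned lie in a chain $\tilde t_i,\tilde s_3,\dots,\tilde s_n$, which satisfies the relations of the classical braid group. Conjugation by the half twist of the part of the chain running from one to the other exchanges them \cite{Garside}. So their lifts $A$ and $B$ are exchanged, up to central factors, by a conjugation in $E$. This conjugation sends the central element $[A,B]\in Z$ to its inverse. As $Z$ is torsion-free, $[A,B]=1$.

(R3). The elements $\delta_i=T_iT_{i-1}$ agree modulo $Z$. By (R1),
\[
T_i\,(S_3\delta_iS_3)=S_3T_iS_3T_{i-1}S_3=(S_3\delta_iS_3)\,T_{i-1}.
\]
Hence the single element $U=S_3\delta_0S_3$ satisfies $U^{-1}T_iU=T_{i-1}$ for all $i$. It conjugates the central element $z_i=\delta_i\delta_{i-1}^{-1}$ to $z_{i-1}$, so all the $z_i$ are equal. Their product telescopes to $1$. Thus $z_0^e=1$, so $z_0=1$, and all the $\delta_i$ are equal.
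\end{proof}

The matrices in the next proof are a noncommutative variant of the braid group representation of Tong, Yang and Ma \cite{TYM}.

\begin{proposition}\label{prop:nolift}
If $n\geq3$ and $q=\gcd(k,e)>1$, then $B^{(k)}(e,e,n)$ does not have the lifting property.
\end{proposition}

\begin{proof}
Let $H$ be the integral Heisenberg group. It has generators $\alpha,\beta$ with $\beta\alpha\beta^{-1}=\gamma\alpha$, where $\gamma$ is central of infinite order. Take the group of monomial $n\times n$ matrices with nonzero entries in $H$, and let $E$ be its quotient by the normal subgroup
\[
\{\diag(\gamma^{m_1},\dots,\gamma^{m_n}) : m_1+\dots+m_n=0\}.
\]
The class $z$ of $\diag(\gamma,1,\dots,1)$ is central in $E$ and has infinite order. Put $Z=\langle z\rangle$. For $h\in H$ and $3\leq j\leq n$, define elements of $E$ by
\[
T(h)=\begin{pmatrix}0&h\\ \alpha h^{-1}&0\end{pmatrix}\oplus I_{n-2},\qquad
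S_j=I_{j-2}\oplus\begin{pmatrix}0&1\\ \alpha&0\end{pmatrix}\oplus I_{n-j}.
\]
Multiplying out gives
\[
T(h)S_3T(h)=S_3T(h)S_3=\begin{pmatrix}0&0&h\\0&\alpha&0\\ \alpha^2h^{-1}&0&0\end{pmatrix}\oplus I_{n-3}.
\]
The case $h=1$, shifted along the diagonal, gives $S_jS_{j+1}S_j=S_{j+1}S_jS_{j+1}$. Disjoint blocks commute. Finally $T(h)^2=\diag(h\alpha h^{-1},\alpha,1,\dots,1)$, so
\begin{equation}\label{eq:twist}
T(\beta)^2=z\,T(1)^2.
\end{equation}

For $i\in\Z/e\Z$, put $T_i=T(\beta)$ if $q$ divides $i$, and $T_i=T(1)$ otherwise. Then $T_{i-k}=T_i$. The $T_i$ and $S_j$ satisfy (R1) and (R2) in $E$, and by \eqref{eq:twist} they satisfy (R3) modulo $Z$. They therefore define a homomorphism $B^{(k)}(e,e,n)\to E/Z$.

A lift would send $\tilde t_i$ to $z_iT_i$ and $\tilde s_3$ to $z'S_3$, with $z_i,z'\in Z$. Relation (R1) forces $z_i=z'$ for every $i$. Since $q>1$, the relation $\tilde t_0\tilde t_{-k}=\tilde t_1\tilde t_{1-k}$ would then give $T(\beta)^2=T(1)^2$, contrary to \eqref{eq:twist}.
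\end{proof}

\begin{theorem}\label{thm:iso}
For all $e,n\geq2$ and $1\leq k\leq e-1$, the groups $B^{(k)}(e,e,n)$ and $B(e,e,n)$ are isomorphic if and only if $\gcd(k,e)=1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:coprime}, it remains to distinguish the groups when $q=\gcd(k,e)>1$. For $n\geq3$, Propositions~\ref{prop:lift} and~\ref{prop:nolift} do so.

For $n=2$ we abelianize. The abelianization of $B^{(k)}(e,e,2)$ has generators $\delta$ and $\tilde t_i$, and relations $\tilde t_i+\tilde t_{i-k}=\delta$. The map $i\mapsto i-k$ has $q$ cycles of length $e/q$. Along each cycle the generators alternate between an element $u$ and $\delta-u$. Closing the cycle imposes nothing if $e/q$ is even, and imposes $2u=\delta$ if $e/q$ is odd. The abelianization is accordingly
\[
\Z^{q+1}\qquad\text{or}\qquad\Z\oplus(\Z/2\Z)^{q-1}.
\]
The same computation with $k=1$ gives $\Z^2$ or $\Z$ for $B(e,e,2)$, and neither of these occurs when $q>1$.
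\end{proof}

Theorems~\ref{thm:balanced}, \ref{thm:garside} and~\ref{thm:iso}, together with Proposition~\ref{prop:pres}, prove Theorem~\ref{thm:main}.

\begin{remark}
When $\gcd(k,e)>1$, the same arguments show that $B^{(k)}(e,e,n)$ is not isomorphic to $B(f,f,m)$ for any $f,m\geq2$. If $m=2$ and $f$ is even, then $B(f,f,m)$ has abelianization $\Z^2$, which $B^{(k)}(e,e,n)$ never has. Otherwise $B(f,f,m)$ has abelianization $\Z$, which excludes $n=2$, and has the lifting property, which excludes $n\geq3$. For $m=2$ and $f$ odd, the lifting property holds because the group has two generators and one braid relation of odd length, which can be corrected in the same way as (R1).
\end{remark}

\end{document}
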